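\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\pt}{\partial_t}
\newcommand{\pal}{\partial_\alpha}
\newcommand{\suma}{\sum_{\alpha=1}^d}
\newcommand{\cd}{\frac d2}
\newcommand{\defn}{\overset{\rm def}{=}}
\newcommand{\andf}{\quad\hbox{and}\quad}
\newcommand{\bj}{\mathbf j}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title[Optimal regularity for hyperbolic systems]{The optimal regularity setting for hyperbolic systems with or without partial diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The local Cauchy theory of symmetrizable hyperbolic systems in $\Rd$, with or without partial diffusion, requires $1+d/2$ derivatives of the hyperbolic components in $L^2$. We show that nothing can be saved by measuring the data in $L^p$ with $2<p\le\infty$, even if $d=1$. A pair of such Besov spaces controls the lifespan for all partially diffusive systems if and only if it embeds locally in the space $B^{1+d/2}_{2,1}\times B^{d/2}_{2,1}$ of Adogbo and Danchin. For hyperbolic conservation laws with a convex entropy, data in $\bigcap_{q>1}B^{1+d/2}_{\infty,q}$ may have no strong solution on any time interval.
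The obstruction is present in the equations of physics. We prove that the sharp H\"older exponent for the existence of classical solutions is $3/2$ for one-dimensional ideal magnetohydrodynamics, $2$ for the two-dimensional full compressible Euler equations, and $5/2$ for three-dimensional elastodynamics and nonlinear optics. Each value exceeds by one half the exponent predicted by linearizing at the constant state.
\end{abstract}

\maketitle

The balance laws of fluids, solids and electromagnetic media lead to systems of the type
\begin{equation}\label{eq:brut}
\pt u+\suma\pal F^\alpha(u)=\sum_{\alpha,\beta=1}^d\pal\bigl(B^{\alpha\beta}(u)\partial_\beta u\bigr),\qquad (t,x)\in(0,T)\times\Rd,
\end{equation}
where the tensor $B$ vanishes or acts on only some components of $u\in\R^n$. We ask how regular the data must be for \eqref{eq:brut} to have a strong solution on a short time interval.

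When $B\equiv0$ and the system is symmetrizable, data in $H^s$ with $s>1+d/2$ are enough, see T.~Kato \cite{Kato}, A.~Majda \cite{Majda} and, for elastodynamics, \cite{HKM}. So are data in $B^{1+d/2}_{2,1}$, see \cite[Chap.~4]{BCD}. Partial diffusion was treated by S.~Kawashima \cite{Kawa} for $s>2+d/2$ and by D.~Serre \cite{Serre} for $s>1+d/2$. J.-P.~Adogbo and R.~Danchin \cite{AD} then reached $B^{1+d/2}_{2,1}$ for the hyperbolic components and $B^{d/2}_{2,1}$ for the diffused ones. They single out two apparent barriers of the hyperbolic theory: Lipschitz regularity, and the use of spaces built on $L^2$. Under additional structure modelled on the Navier--Stokes equations, the first is crossed in \cite{AD} and the second in \cite{Ado}.
\smallbreak
The usual evidence for the second barrier is the theorem of P.~Brenner \cite{Brenner}, used in the nonlinear setting by J.~Rauch \cite{Rauch}: a symmetric system with constant coefficients preserves $L^p$, $p\ne2$, only if its matrices commute. This rules out persistence of $L^p$ regularity, but leaves room for a theory with loss of derivatives. Indeed, smooth strictly hyperbolic linear equations lose at most $(d-1)/2$ derivatives in H\"older spaces, by the work of A.~Seeger, C.~Sogge and E.~Stein \cite{SSS} (see \cite{KR,HR} for some multiple characteristics and for rough coefficients). This suggests that $C^s$ data should produce classical solutions as soon as
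$$s>\frac{d+1}2,$$
half a derivative below the $L^2$ exponent. If $d=1$ and the eigenvectors are smooth, this is the classical $C^1$ theory \cite{HW}. The known nonlinear counterexamples of Sobolev type, such as those of X.~An, H.~Chen and S.~Yin for elastic waves \cite{ACY1} and planar gas dynamics \cite{ACY2}, start from concentrated data and do not answer this question.
\smallbreak
The purpose of this paper is to show that the gain does not occur. For the general class we determine the optimal framework exactly, including the third Besov index. For a physical system in each of the dimensions $1$, $2$ and $3$ we prove that the H\"older threshold is $1+d/2$. The reason is that a solution is also the medium in which its own high frequencies travel. A constant medium can focus on a point only the energy lying near a hypersurface. A suitably chosen small solution can focus the energy of a whole volume.

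\section{Results}\label{s:results}

We write the systems in normal form. Let $\mathcal U\subset\R^n$ be open, $\overline U\in\mathcal U$, and $U=\overline U+V$ with $V=(V^1,V^2)\in\R^{n_1}\times\R^{n_2}$. We consider
\begin{equation}\label{eq:normal}
S^0(U)\pt V+\suma S^\alpha(U)\pal V=\sum_{\alpha,\beta=1}^d\pal\bigl(Y^{\alpha\beta}(U)\partial_\beta V\bigr)
\end{equation}
with smooth coefficients, under the following condition.
\medbreak
\paragraph{\bf Assumption S} The matrix $S^0$ is block diagonal, symmetric and positive definite. The upper left $n_1\times n_1$ blocks of the $S^\alpha$ are symmetric. We have $Y^{\alpha\beta}={\rm diag}(0,Z^{\alpha\beta})$, and $\sum\xi_\alpha\xi_\beta Z^{\alpha\beta}(U)X\cdot X>0$ for $\xi\ne0$, $X\neq0$.
\medbreak
This covers the entropy-dissipative systems of \cite{Serre} and, for $n_2=0$, all symmetrizable hyperbolic systems. A \emph{strong solution} on $[0,T]$ is a solution such that $U$ stays in a compact subset of $\mathcal U$ and
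$$V\in C([0,T];L^2),\qquad\nabla V\in L^1(0,T;L^\infty),\qquad\nabla V^2\in L^2(0,T;L^2).$$
We use the case $s=d/2$ of \cite[Theorem 1.1]{AD} in the following form: \emph{under Assumption {\bf S} there are $\varepsilon,T>0$ such that every datum of norm at most $\varepsilon$ in $B^{1+d/2}_{2,1}\times B^{d/2}_{2,1}$ has a solution with $V^1\in C([0,T];B^{1+d/2}_{2,1})$ and $V^2\in C([0,T];B^{d/2}_{2,1})\cap L^1(0,T;B^{2+d/2}_{2,1})$.} This solution is strong.

Let us call a space $X=X^1\times X^2$ \emph{admissible} if, for every system satisfying Assumption {\bf S} and every $\overline U$, there are $\varepsilon,T>0$ such that each $V_0\in C_c^\infty(B(0,1))$ with $\|V_0\|_X\le\varepsilon$ has a strong solution on $[0,T]$. This is much weaker than well-posedness in $X$: we ask neither for a bound on the solution in $X$ nor for continuous dependence.

\begin{theorem}\label{thm:class}
Let $d\ge1$, $s_i\in\R$, $p_i\in[2,\infty]$ and $q_i\in[1,\infty]$. The space $B^{s_1}_{p_1,q_1}\times B^{s_2}_{p_2,q_2}$ is admissible if and only if
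\begin{equation}\label{eq:cond}
\Bigl(s_1>1+\cd\ \hbox{ or }\ (s_1,q_1)=\bigl(1+\cd,1\bigr)\Bigr)\andf\Bigl(s_2>\cd\ \hbox{ or }\ (s_2,q_2)=\bigl(\cd,1\bigr)\Bigr).
\end{equation}
For the class of purely hyperbolic systems, the first condition is necessary and sufficient.
\end{theorem}

Necessity is witnessed by a single system of conservation laws, which is entropy-dissipative for the entropy $|u|^2/2$.

\begin{theorem}\label{thm:model}
Let $d\ge1$. There are smooth functions $\Phi^\alpha$ of $u=(u^1,u^2)\in\R^{2d+3}\times\R^{2d}$ such that
\begin{equation}\label{eq:model}
\pt u+\suma\pal\bigl(\nabla\Phi^\alpha(u)\bigr)=(0,\Delta u^2)
\end{equation}
has the following property. Given $q>1$, $l\in\mathbb N$ and $\varepsilon,T>0$, each of the conditions
\begin{enumerate}
\item[(a)] $\|u_0^1\|_{B^{1+d/2}_{\infty,q}}\le\varepsilon$ and $u_0^2=0$,
\item[(b)] $\|u_0^1\|_{C^l}+\|u^2_0\|_{B^{d/2}_{\infty,q}}\le\varepsilon$
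\end{enumerate}
is satisfied by some $u_0\in C_c^\infty(B(0,1))$ that has no strong solution on $[0,T]$.

There is also a hyperbolic system of $2d+2$ equations, of the form \eqref{eq:model} without $u^2$, for which the statement with {\rm(a)} holds. For that system, some compactly supported datum in $\bigcap_{q>1}B^{1+d/2}_{\infty,q}$ has no strong solution on $[0,T]$ for any $T>0$.
\end{theorem}

System \eqref{eq:model} is designed for the purpose. Our next result concerns standard equations, written as first order systems (see Sections \ref{s:euler} and \ref{s:appli}).

\begin{theorem}\label{thm:phys}
Consider one of the following systems and constant states $\overline U$:
\begin{enumerate}
\item[(i)] $d=1$: ideal compressible magnetohydrodynamics, at a rest state with a nonzero longitudinal magnetic field, no transverse field, and distinct Alfv\'en and sound speeds;
\item[(ii)] $d=2$: the full Euler equations of a polytropic gas, at any state with positive density and pressure;
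\item[(iii)] $d=3$: isotropic hyperelastodynamics at the stress-free state, under the generic condition \eqref{eq:elastic} (which holds for Saint Venant--Kirchhoff materials);
\item[(iv)] $d=3$: Maxwell's equations in a Kerr medium, at the zero field.
\end{enumerate}
There is a compactly supported $V_0$, smooth outside the origin and satisfying the differential constraints of the system, such that
\begin{equation}\label{eq:fail}
\begin{gathered}
V_0\in C^s\ \hbox{ for all }\ s<1+\cd,\\
\hbox{and for no $T>0$ is there a locally Lipschitz solution on $[0,T]\times\Rd$ with datum $\overline U+V_0$.}
\end{gathered}
\end{equation}
For any given $s<1+d/2$, the norm of $V_0$ in $C^s$ may be taken arbitrarily small.
\end{theorem}

\begin{remark}
If $s>1+d/2$, compactly supported $C^s$ functions belong to $H^{s'}$ for some $s'>1+d/2$, and a $C^1$ solution exists by \cite{Kato}. Hence the exponent is sharp in all four cases. In particular, the one-dimensional $C^1$ theory fails for magnetohydrodynamics.
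\end{remark}

\begin{remark}
Unlike Theorem \ref{thm:model}, Theorem \ref{thm:phys} does not exclude solutions whose gradient is only in $L^1_tL^\infty_x$, such as those that Strichartz estimates provide for wave equations \cite{ST}. It does not settle the endpoint $s=1+d/2$, nor the threshold for the three-dimensional Euler equations.
\end{remark}

Cases (i), (iii) and (iv) follow from a general statement. For a hyperbolic system, write $u=V$ and make a linear change of unknown so that $S^0(\overline U)=I$. Then \eqref{eq:normal} becomes
\begin{equation}\label{eq:hyp}
\pt u+A(u,\partial)u=0,\qquad A(u,\xi)=\suma\xi_\alpha A^\alpha(u),\quad A^\alpha\defn(S^0)^{-1}S^\alpha.
\end{equation}
The following condition says that two simple waves make the medium doubly refracting, with axes at $45^\circ$ to each other.
\medbreak
\paragraph{\bf Assumption R} There are $\omega_0\in\mathbb S^{d-1}$, $c\neq\omega_0\cdot e_1$, an integer $m\ge1$ and smooth curves $R_0,R_1$ in $\R^n$ with $R_i(0)=0$ such that, for $(\sigma,\xi)$ near $(0,\omega_0)$:
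\begin{enumerate}
\item $|\xi|$ is an eigenvalue of $A(0,\xi)$ of multiplicity two.
\item $A(R_i(\sigma),e_1)R_i'(\sigma)=c_i(\sigma)R_i'(\sigma)$, with $c_i$ smooth and $c_i(0)=c$.
\item $A(R_i(\sigma),\xi)$ has smooth eigenvalues $\tau_i^\pm(\sigma,\xi)$ with smooth eigenvectors $r_i^\pm(\sigma,\xi)$. At $\sigma=0$ we have $\tau_i^\pm=|\xi|$ and $(r_i^+,r_i^-)$ is orthonormal. Moreover $\tau_i^+-\tau_i^-=\sigma^mg_i(\sigma,\xi)$ with $g_i$ smooth and $g_i(0,\omega_0)>0$.
\item At $(0,\omega_0)$, the four products $r_0^\pm\cdot r_1^\pm$ have modulus $2^{-1/2}$.
\end{enumerate}

\begin{theorem}\label{thm:R}
Under Assumption {\bf R}, there is a compactly supported $V_0$, smooth outside the origin, that satisfies \eqref{eq:fail}.
\end{theorem}

Several classical ideas enter the proofs. The flattening of a pulse is the Rudin--Shapiro construction \cite{Rudin}, carried out by a stack of birefringent plates as in optical filter design \cite{HAC}. The treatment of the diffused component is a variant of the parabolic mode of \cite{AD2}. For the Euler equations we use the instability of rays in media rougher than $C^2$, which underlies the counterexamples of H.~Smith and C.~Sogge \cite{SmS}, and we decompose a wave along words as in the work of N.~Anantharaman \cite{Anan}. Non-existence is obtained by placing rescaled counterexamples side by side, as in \cite{BL}.
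\smallbreak
Theorems \ref{thm:class} and \ref{thm:model} are proved in Section \ref{s:model}. Section \ref{s:crit} gives a criterion for \eqref{eq:fail} and proves Theorem \ref{thm:R}. The Euler equations are treated in Section \ref{s:euler}, and the other three systems in Section \ref{s:appli}. Standard tools are collected in the appendix.
\medbreak\noindent
{\bf Notation.} The symbol $\nabla$ denotes the space gradient, and $\langle\cdot,\cdot\rangle$ the scalar product of $L^2$. For a real exponent $s$ we write $C^s=B^s_{\infty,\infty}$. Constants $C$ never depend on the large frequency $\lambda$, and $o(\cdot)$, $O(\cdot)$ refer to $\lambda\to\infty$.

\section{Proof of Theorems \ref{thm:class} and \ref{thm:model}}\label{s:model}

In our system a wave $w$ is at rest until it is overtaken by a train of ``plates'' $b$. The plates compress $w$ into a steep bump, which then breaks according to the Burgers equation. A further unknown $c$ switches on, for a while, a coupling between $w$ and the diffused unknown $z$.

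\subsection{The system}
Let $u^1=(w,b,c)$ and $u^2=z$, where $w=(w_1,w_2)\in\R^2$, $c\in\R$, and $b=(b^1,\dots,b^d)$, $z=(z^1,\dots,z^d)$ have entries in $\R^2$. Fix a smooth function $0\le\vartheta\le1$ supported in $|u|\le1$ and equal to $1$ for $|u|\le1/2$, and set
$$\Phi^\alpha(u)\defn\delta_{\alpha1}\Bigl(\frac{w_1^3}6+\frac{|b|^2}2+c^2\Bigr)+\frac{\vartheta(u)}2\Bigl((b^\alpha\cdot w)^2+c^2\,z^\alpha\cdot w\Bigr).$$
Where $|u|<1/2$, System \eqref{eq:model} reads
\begin{equation}\label{eq:explicit}
\left\{\begin{aligned}
&\pt w+\sum_\alpha\pal\bigl((b^\alpha\cdot w)b^\alpha\bigr)+\Div\bigl(\tfrac12c^2z\bigr)+(w_1\partial_1w_1,0)=0,\\
&\pt b^\alpha+\partial_1b^\alpha+\pal\bigl((b^\alpha\cdot w)w\bigr)=0\qquad(\hbox{no summation}),\\
&\pt c+2\partial_1c+\sum_\alpha\pal(c\,z^\alpha\cdot w)=0,\\
&\pt z+\nabla\bigl(\tfrac12c^2w\bigr)=\Delta z.
\end{aligned}\right.
\end{equation}
The hyperbolic system of Theorem \ref{thm:model} has the unknowns $(w,b)$, and is obtained by setting $c=0$ and $z=0$ in $\Phi^\alpha$. Everything said below about case (a) applies to it without change.

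\begin{lemma}\label{lem:decouple}
Let $u$ be a strong solution such that $b$ and $c$ vanish at $t=0$ for $x_1<y_*$. Then $\pt w_1+w_1\partial_1w_1=0$ in the region $x_1<y_*+t$.
\end{lemma}
\begin{proof}
Let $m=(b,c)$. The function $\Phi^\alpha-\delta_{\alpha1}w_1^3/6$ vanishes to second order on $\{m=0\}$, so it suffices to show that $m=0$ in that region. For the same reason,
$$\pt m+\sum_\alpha M^\alpha(w,z)\pal m=O(|\nabla u|\,|m|)\quad\hbox{with}\quad M^\alpha\defn D^2_m\Phi^\alpha|_{m=0}.$$
The matrices $M^\alpha$ are symmetric and, since $|z|\,|w|\le1$ on the support of $\vartheta$,
$$M^1m\cdot m=|b|^2+2c^2+\vartheta|_{m=0}\bigl((b^1\cdot w)^2+c^2z^1\cdot w\bigr)\ge|m|^2.$$
Let $E(t)=\int_{x_1<y_*+t}|m|^2$. The boundary term in $E'$ is the integral of $|m|^2-M^1m\cdot m\le0$. Hence $E'\le C\|\nabla u\|_{L^\infty}E$, and $E\equiv0$.
\end{proof}

\begin{lemma}\label{lem:stab}
Let $u$ be a strong solution on $[0,r]$. Let $u^a$ be smooth, rapidly decaying, equal to $u$ at $t=0$, and satisfy \eqref{eq:model} up to a residual $\mathcal E+(0,\mathcal F)$. Then
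$$\|(u-u^a)(r)\|_{L^2}\le C\bigl(\|\mathcal E\|_{L^1(0,r;L^2)}+\|\mathcal F\|_{L^2(0,r;H^{-1})}\bigr),$$
where $C$ depends only on $r$ and on a bound for $\|\nabla u^a\|_{L^1(0,r;L^\infty)}$.
\end{lemma}
\begin{proof}
This is the relative entropy estimate. Put $v=u-u^a$ and $F^\alpha=\nabla\Phi^\alpha$. Then
$$v\cdot\pal\bigl(F^\alpha(u)-F^\alpha(u^a)\bigr)=\pal Q^\alpha+\pal u^a\cdot\bigl(F^\alpha(u)-F^\alpha(u^a)-DF^\alpha(u^a)v\bigr)$$
with $Q^\alpha=v\cdot F^\alpha(u)-\Phi^\alpha(u)+\Phi^\alpha(u^a)=O(|v|^2)$. Since $D^3\Phi^\alpha$ is bounded on $\R^n$, the last term is at most $C|\nabla u^a||v|^2$ in modulus, with $C$ independent of $u$. We integrate in $x$, use the dissipation of the second block of $v$ to absorb $\mathcal F$, and apply Gronwall's lemma.
\end{proof}

\subsection{A Rudin--Shapiro construction}
We may assume that $T\le1$, and we set $r=T/2$. Three parameters are chosen in this order: a small $\delta\in(0,1)$, a large integer $J$, and an integer $N\to\infty$. We write
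$$\lambda\defn2^N,\qquad\mu\defn\lambda^{-1-\cd},\qquad K\defn Nd.$$
For $k=(m-1)d+\alpha$ with $1\le m\le N$ and $1\le\alpha\le d$, let $a_k\defn\delta2^{-m}e_\alpha$. Let $P_k$ be the orthogonal projector of $\R^2$ on $p_k$, where $p_k=(1,0)$ for even $k$ and $p_k=(1,1)/\sqrt2$ for odd $k$. Define
$$\mathcal T_kf\defn(I-P_k)f+P_kf(\cdot+a_k).$$
This is a Fourier multiplier whose symbol is a unitary matrix.

\begin{lemma}\label{lem:RS}
Let $g\in C_c^\infty(B(0,1);\R^2)$. If $0\le k\le md\le K$, then
$$\bigl\|\mathcal T_{k+1}\cdots\mathcal T_K\bigl(g(2^m\cdot)\bigr)\bigr\|_{L^\infty}\le C(g,\delta)\,2^{-(md-k)/2}.$$
\end{lemma}
\begin{proof}
By unitarity, $G=\mathcal T_{md+1}\cdots\mathcal T_K(g(2^m\cdot))$ is bounded by $\|\widehat g\|_{L^1}$. It is supported in $B(0,(1+d)2^{-m})$. Expand the remaining $md-k$ factors. This gives a sum of translates of $G$ by the vectors $\sum_{k<i\le md}\iota_ia_i$, $\iota_i\in\{0,1\}$. These are distinct points of $\delta2^{-m}\mathbb Z^d$, so at most $C(\delta)$ translates overlap. Each is multiplied by a product of $md-k$ projectors on lines, in which consecutive lines make an angle of $45^\circ$. Such a product has norm at most $2^{-(md-k-1)/2}$.
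\end{proof}

Fix a scalar $\phi\in C_c^\infty(B(0,1))$ with $\partial_1\Delta\phi(0)=-2/r$, and set
$$\phi_K(x)\defn\frac1J\sum_{m=N-J+1}^N2^{-3m}\bigl(\phi(2^mx),0\bigr),\qquad\phi_{k-1}\defn\mathcal T_k\phi_k,\qquad f_k\defn\Delta\phi_k.$$
Then, with a function $\Psi$ that does not depend on $N$,
\begin{equation}\label{eq:target}
f_K(x)=\lambda^{-1}\bigl(\Psi(\lambda x),0\bigr)\andf\partial_1\Psi(0)=-2/r.
\end{equation}
Lemma \ref{lem:RS}, applied to the derivatives of $\phi$, and Inequality \eqref{eq:besov} give
\begin{equation}\label{eq:small}
\|\phi_0\|_{B^{3+d/2}_{\infty,q}}\le CJ^{\frac1q-1}\quad\hbox{with $C$ independent of $J$ and $N$}.
\end{equation}
From now on constants may depend on $J$. Unitarity and Lemma \ref{lem:RS} give, for each $i$,
\begin{equation}\label{eq:phik}
\|\nabla^i\phi_k\|_{L^2}\le C\mu\lambda^{i-2}\andf\|\nabla^i\phi_k\|_{L^\infty}\le C\lambda^{i-3}\,2^{-(K-k)/2}.
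\end{equation}
(For the terms with $md<k$, use the $L^1$ norm of the Fourier transform.) In particular $\|\nabla^i\phi_0\|_{L^\infty}\le C\mu\lambda^{i-2}$.

Since $\sum_{i\ge k}|a_i|\le C\delta2^{-k/d}$, we may take $\delta$ so small that, for large $N$ and $0\le k\le K$,
\begin{equation}\label{eq:supp}
\phi_k,\hbox{ and }\phi_k(\cdot+\theta a_k)\hbox{ for }k\ge1,\ 0\le\theta\le1,\hbox{ are supported in }|x|\le\frac r{16(k+1)}\cdotp
\end{equation}

\subsection{The plates}
Let $y_k=-r+\frac r{2(k+1)}$ and $I_k=[y_k,y_{k-1}]$. Fix $\chi\in C_c^\infty(0,1)$ with $\int\chi^2=1$. For $k=(m-1)d+\alpha$, set
$$g_k(y)=\Bigl(\frac{|a_k|}{|I_k|}\Bigr)^{\frac12}\chi\Bigl(\frac{y-y_k}{|I_k|}\Bigr),\qquad\rho_k=1+\delta_{\alpha1}g_k^2,\qquad\gamma_k(y)=e_\alpha\int_{-\infty}^yg_k^2.$$
Let $\zeta(x')$, where $x'=(x_2,\dots,x_d)$, be a cut-off supported in $|x'|\le1/2$ and equal to $1$ for $|x'|\le1/4$ (with $\zeta=1$ if $d=1$). Writing $y=x_1-t$, we define
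$$\bar b^\alpha(t,x)\defn\zeta(x')\sum_{k\equiv\alpha\ ({\rm mod}\ d)}\frac{g_k(y)}{\sqrt{\rho_k(y)}}\,p_k.$$
The $|a_k|$ decay exponentially and the $|I_k|$ polynomially. Therefore, uniformly in $N$,
\begin{equation}\label{eq:bbar}
\|\bar b(t)\|_{C^i}\le C(i,r)\,\delta^{1/2}\quad\hbox{for all }i.
\end{equation}
The symmetric linear system
\begin{equation}\label{eq:lin}
\pt w+\sum_\alpha\pal\bigl((\bar b^\alpha\cdot w)\bar b^\alpha\bigr)=0
\end{equation}
has the explicit solution $w^p$ equal to $f_0(x)$ for $y\ge y_0$, to $f_K(x)$ for $y\le y_K$, and to
\begin{equation}\label{eq:wp}
(I-P_k)f_k(x)+\rho_k(y)\,P_kf_k\bigl(x+\gamma_k(y)\bigr)\quad\hbox{for }y\in I_k.
\end{equation}
Indeed, these expressions agree near the interfaces, and $\zeta=1$ on their support. For $y\in I_k$, Equation \eqref{eq:lin} says that $(I-P_k)w$ is stationary and that $P_kw$ solves the continuity equation with velocity $\beta=\gamma_k'/\rho_k$. This holds for \eqref{eq:wp} because $(1-\beta_1)\rho_k=1$ and $(1-\beta_1)\gamma_k'=\beta$.

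By \eqref{eq:supp}, at a point of the support of $w^p$ the number $r-t=(y+r)-x_1$ is positive if $y\ge y_0$, lies in $(0,r/k)$ if $y\in I_k$, and is less than $r/K$ if $y\le y_K$. Hence
\begin{equation}\label{eq:ends}
w^p(r)=f_K,\qquad\hbox{and also}\quad w^p(t)=f_0\ \hbox{ for }\ 0\le t\le r/4,
\end{equation}
since the plates are in $x_1\le-r/4$ up to time $r/4$. Moreover, at a fixed time $t<r$ and for large $N$, only the indices $k\le r/(r-t)$ contribute, so $\lambda\|w^p(t)\|_{L^\infty}\to0$ by \eqref{eq:phik}. This quantity is bounded on $[0,r]$. Using dominated convergence, and the $H^1$ energy estimate for \eqref{eq:lin}, we obtain
\begin{equation}\label{eq:wpest}
\|w^p\|_{L^1(0,r;L^\infty)}=o(\lambda^{-1}),\qquad\|\nabla w^p\|_{L^\infty}\le C,\qquad\|w^p\|_{L^\infty(0,r;H^1)}\le C\lambda\mu.
\end{equation}

\subsection{The approximate solutions}
In both cases we construct $u^a$ on $[0,r]$, with $|u^a|<1/2$ and $\nabla u^a$ bounded in $L^1(0,r;L^\infty)$, whose residual satisfies
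\begin{equation}\label{eq:res}
\|\mathcal E\|_{L^1(0,r;L^2)}+\|\mathcal F\|_{L^2(0,r;H^{-1})}=o(\mu).
\end{equation}

\paragraph{\bf Case (a)} Take $u^a=(w^p,\bar b,0,0)$. The residual in \eqref{eq:explicit} is bounded by $C|w^p|(|w^p|+|\nabla w^p|)$, so \eqref{eq:res} follows from \eqref{eq:wpest}. The datum $(\Delta\phi_0,\bar b(0),0,0)$ satisfies (a) by \eqref{eq:bbar} and \eqref{eq:small}, if $\delta$ is small and then $J$ is large.
\medbreak
\paragraph{\bf Case (b)} Let $\bar c(t,x)=\delta c_0(x-2te_1)$, where $c_0\in C_c^\infty(B(0,r/8))$ equals $1$ on $B(0,r/10)$. Set $\kappa=\bar c^2/2$, $\kappa_0=\delta^2/2$, and
$$\varphi(t,x)\defn\phi_0(x)\exp\Bigl(\int_t^\infty\kappa^2(t',x)\,dt'\Bigr),\qquad\Theta\defn e^{t\Delta}\varphi(0),\qquad w^\flat\defn-\kappa_0^{-1}\Div(\kappa\nabla\Theta).$$
We take $u^a=(w^a,\bar b,\bar c,z^a)$ with
$$w^a\defn w^p+\Delta(\varphi-\phi_0)+w^\flat\andf z^a\defn\kappa\nabla\varphi+\kappa_0^{-1}\nabla\Delta\Theta.$$
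As $\kappa(0)=\kappa_0$ near the support of $\phi_0$, we have
$$w^a(0)=0\andf z^a(0)=\kappa_0\nabla\varphi(0)+\kappa_0^{-1}\nabla\Delta\varphi(0).$$
The function $\varphi(0)$ is the product of $\phi_0$ by a smooth function independent of $J$ and $N$. So (b) follows from \eqref{eq:bbar} and \eqref{eq:small}, if $\delta$ is small and then $J$ is large.

The supports of $\bar b$ and $\bar c$ never meet. For $t\ge r/4$ the support of $\bar c$ has left $B(0,r/16)$, and $\varphi=\phi_0$. Together with \eqref{eq:ends}, this gives $w^a=w^p$ on the support of $\bar b$, and $w^a=\Delta\varphi+w^\flat$ on that of $\bar c$. Since $\pt\varphi=-\kappa^2\varphi$, we find
\begin{align*}
\pt w^a+\sum_\alpha\pal\bigl((\bar b^\alpha\cdot w^a)\bar b^\alpha\bigr)+\Div(\kappa z^a)&=-\Div(\varphi\nabla\kappa^2)-\kappa_0^{-1}\Div(\pt\kappa\,\nabla\Theta),\\
\pt z^a+\nabla(\kappa w^a)-\Delta z^a&=\pt(\kappa\nabla\varphi)+\bigl(\nabla(\kappa\Delta\varphi)-\Delta(\kappa\nabla\varphi)\bigr)+\nabla(\kappa w^\flat).
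\end{align*}
The third derivatives of $\varphi$ cancel in the bracket, and $\|\Theta\|_{L^2(0,r;H^2)}\le C\|\phi_0\|_{H^1}$. Thus the two right-hand sides are bounded by $C\|\phi_0\|_{H^1}=O(\mu/\lambda)$, in $L^2(0,r;L^2)$ and $L^2(0,r;H^{-1})$ respectively.

For the remaining terms, \eqref{eq:phik} with $k=0$ and the smoothing of the heat flow give
$$|w^a-w^p|+\lambda^{-1}|\nabla(w^a-w^p)|\le C\mu,\qquad|z^a|+\lambda^{-1}|\nabla z^a|\le C\mu\min(\lambda,t^{-1/2}).$$
Recall that $\lambda\mu\to0$, and note that $w^a$ is supported in a fixed ball. Hence $w^a$ satisfies \eqref{eq:wpest}, which takes care of the Burgers term. The residual in the equation for $c$ is $O(\lambda\mu^2t^{-1/2})$ and is supported in a fixed ball. This proves \eqref{eq:res} and the stated bounds on $u^a$.

\subsection{End of the proof of Theorem \ref{thm:model}}
Suppose that for infinitely many $N$ the datum $u^a(0)$ has a strong solution on $[0,2r]$. Near the origin, $w^a(r)=f_K$. By Lemma \ref{lem:stab}, \eqref{eq:res} and \eqref{eq:target},
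$$\lambda w_1(r,X/\lambda)\longrightarrow\Psi(X)\quad\hbox{in }L^2_{\rm loc},$$
and almost everywhere along a subsequence. Since $\partial_1\Psi(0)=-2/r$, there are two points of convergence $X$ and $X+\ell e_1$, with $\ell>0$, such that $\Psi(X+\ell e_1)-\Psi(X)<-\ell/r$.

Apply Lemma \ref{lem:decouple} with $y_*=y_K$. At time $r$ the region it provides is $x_1<r/(2K+2)$. For large $N$ it contains the points $X/\lambda$ and $(X+\ell e_1)/\lambda$, at which $|w_1|<1$. As $\nabla w_1\in L^1_tL^\infty_x$, the function $w_1$ is constant along the characteristics issuing from these points, which are therefore straight lines that stay in the region. They carry different values and they cross before time $2r$. This is a contradiction.

For the last assertion, use (a) with $T=1$ and $q=1+1/k$ to choose data $u_{0,k}$ so small that $u_{0,k}(2^k\cdot)$ has norm at most $2^{-k}$ in $B^{1+d/2}_{\infty,1+1/k}$. The datum of Lemma \ref{lem:glue} then lies in $B^{1+d/2}_{\infty,q}$ for all $q>1$. By that lemma it has no strong solution.\qed

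\subsection{Proof of Theorem \ref{thm:class}}
Under \eqref{eq:cond}, the embeddings \eqref{eq:embed} reduce admissibility to the theorem of \cite{AD} recalled in Section \ref{s:results}. (For a hyperbolic system, append a decoupled heat equation.) If the first condition fails, then by \eqref{eq:embed} there is $q>1$ such that the $B^{1+d/2}_{\infty,q}$ norm controls the $B^{s_1}_{p_1,q_1}$ norm on $C_c^\infty(B(0,1))$, and we use Theorem \ref{thm:model}(a). If the second fails, we use (b) in the same way, with $l>s_1$.\qed

\section{Non-existence of classical solutions}\label{s:crit}

\subsection{A criterion}
We consider System \eqref{eq:hyp}. Fix $\psi\in C_c^\infty(-1,1)$ with $\|\psi'\|_{L^2}=1$, and write $\omega=x/|x|$. If $e\in C^\infty(\mathbb S^{d-1};\R^n)$ satisfies $A(0,\omega)e(\omega)=e(\omega)$ and $\|e\|_{L^2}=1$, then
$$G_\lambda(x)\defn\lambda^{1/2}\psi'\bigl(\lambda(|x|-1)\bigr)e(\omega)$$
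is a thin outgoing pulse, with $\|G_\lambda\|_{L^2}\to1$. The next property says that some small solution spreads this pulse over a volume.
\medbreak
\paragraph{\bf Property $(\mathcal D_s)$} There are such a field $e$, a time $T>1$, a ball $\mathcal B$ and, for a sequence $\lambda\to\infty$, smooth solutions $\bar u$ of \eqref{eq:hyp} on $[0,T]$ and smooth functions $h$, all supported in $\mathcal B$, such that:
\begin{enumerate}
\item $\bar u=0$ on $[0,1]\times B(0,2)$, and $\|\bar u\|_{W^{1,\infty}([0,T]\times\Rd)}+\|\bar u(T)\|_{C^s}\to0$;
\item with $L\defn\pt+A(\bar u,\partial)$, the solution of $Lw=0$, $w(1)=G_\lambda$ satisfies $\|w(T)-h\|_{L^2}\le1/4$;
\item $\|h\|_{C^s}=o(\lambda^{1+d/2})$.
\end{enumerate}

\begin{proposition}\label{prop:crit}
If $(\mathcal D_s)$ holds for all $1<s<1+d/2$, then some compactly supported $V_0$, smooth outside the origin, satisfies \eqref{eq:fail}. It can be taken arbitrarily small in any given $C^s$ with $s<1+d/2$.
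\end{proposition}
\begin{proof}
By (1) and the symmetry of the system, for Lipschitz compactly supported $v,w$,
\begin{equation}\label{eq:energy}
\frac d{dt}\langle S^0v,w\rangle=\langle S^0Lv,w\rangle+\langle S^0v,Lw\rangle+o(1)\|v\|_{L^2}\|w\|_{L^2},
\end{equation}
where $S^0=I+o(1)$ is evaluated along $\bar u$. In particular the solution in (2) satisfies $\|w(t)\|_{L^2}\to1$.

Let $W$ be given by Lemma \ref{lem:radiation} and put $W^\lambda(t,x)=\lambda^{d/2}W(\lambda t,\lambda x)$. Let $\zeta\in C_c^\infty(B(0,2))$ equal $1$ on $B(0,3/2)$. For each $t\in(0,1]$, the mass of $W^\lambda(t)$ concentrates on $|x|=t$. Hence $L(\zeta W^\lambda)=A(0,\nabla\zeta)W^\lambda$ tends to $0$ in $L^1(0,1;L^2)$. Also $\zeta W^\lambda(1)-G_\lambda\to0$ in $L^2$. By the energy estimate,
\begin{equation}\label{eq:focus}
w(0)-\lambda^{d/2}W(0,\lambda\,\cdot)\to0\quad\hbox{in }L^2.
\end{equation}

By (3), we can choose numbers $\mu=\mu_\lambda$ with $\mu\|h\|_{C^s}\to0$ and $\mu\lambda^{1+d/2}\to\infty$. We claim that, for some $\kappa>0$ and all large $\lambda$, there is no Lipschitz solution $u$ on $[0,T]$ with
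$$u(T)=\bar u(T)+\mu h\andf\|\nabla u\|_{L^\infty}\le\kappa.$$
Such a solution is supported in a fixed ball (see the proof of Lemma \ref{lem:glue}), so $|u|\le C\kappa$. The difference $v=u-\bar u$ satisfies $Lv=(A(\bar u,\partial)-A(u,\partial))u$, whence $|Lv|\le C\kappa|v|$. By (2), $\langle v(T),w(T)\rangle\ge(3/4-o(1))\mu$. For small $\kappa$, Identity \eqref{eq:energy} therefore gives
$$\|v(0)\|_{L^2}\le2\mu\andf\langle v(0),w(0)\rangle\ge\mu/2.$$
By density there is $\Theta\in C_c^\infty$ with $\|W(0)-\partial_1\Theta\|_{L^2}\le1/10$. Using \eqref{eq:focus} and integrating by parts, we get
$$\mu/4\le\bigl\langle v(0),\lambda^{d/2}(\partial_1\Theta)(\lambda\,\cdot)\bigr\rangle\le\lambda^{-1-d/2}\|\Theta\|_{L^1}\|\nabla v(0)\|_{L^\infty}\le C\lambda^{-1-d/2},$$
which is false for large $\lambda$. This proves the claim.

System \eqref{eq:hyp} is invariant under $(t,x)\mapsto(T-t,-x)$ and under dilations of space-time. After this reflection and a dilation independent of $\lambda$, the claim provides data in $C_c^\infty(B(0,1))$, arbitrarily small in $C^s$, that have no solution on $[0,1]$ with $\|\nabla u\|_{L^\infty}\le1$. Take $s_k\uparrow1+d/2$, with $s_1$ as large as desired, and such data $u_{0,k}$ with $\|u_{0,k}(2^k\cdot)\|_{C^{s_k}}\le\varepsilon2^{-k}$. Let $V_0$ be the datum of Lemma \ref{lem:glue}. If it had a locally Lipschitz solution, the solutions $u_k$ of that lemma would satisfy $\|\nabla u_k\|_{L^\infty}\le C2^{-k}$, a contradiction.
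\end{proof}

\subsection{Proof of Theorem \ref{thm:R}}\label{ss:R}
Fix $1<s<1+d/2$. We check $(\mathcal D_s)$. Choose $\epsilon>0$ small and $\rho<1/2$ close to $1/2$, and then $\theta>2^{-1/2}$ close to $2^{-1/2}$, so that
\begin{equation}\label{eq:param}
s+\frac12-(1-2\epsilon)\frac{\log\theta}{\log\rho}<1+\cd\andf\log_2(2\theta^2)\le\frac\epsilon{2m}\cdotp
\end{equation}
Let $N$ be the largest integer with $\rho^N\ge\lambda^{-1+2\epsilon}$, so that $2^N\le\lambda$. Set
$$\eta\defn\lambda^{-\frac\epsilon{2m}}\andf d_k\defn\lambda^{-\epsilon}\rho^k,\quad1\le k\le N.$$
The index $k$ in $R_k$, $c_k$, $\tau_k^\pm$, $r_k^\pm$, $g_k$ is read modulo $2$.
\medbreak
\paragraph{\bf Step 1: The background} Let $y=(x_1-ct)/(\omega_0\cdot e_1-c)$, so that $y=t$ on the ray $x=t\omega_0$. Fix $y_0$ such that $y<y_0$ on $[0,1]\times B(0,2)$, and let $T=y_0+2$. Define the layers
$$\Lambda_0=\{y<y_0\},\qquad\Lambda_k=\{k-1\le N(y-y_0)<k\}\quad(1\le k<N),\qquad\Lambda_N=\{N(y-y_0)\ge N-1\}.$$
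Fix a nonzero $\chi\in C_c^\infty(0,1)$ with $\chi\ge0$. Let $\sigma_k(t,x_1)$ solve $\pt\sigma_k+c_k(\sigma_k)\partial_1\sigma_k=0$ with the datum $\sigma_k^0(y)=h_k\chi(N(y-y_0)-k+1)$, where $h_k>0$ is defined by
\begin{equation}\label{eq:delay}
g_k(0,\omega_0)\int(\sigma_k^0)^m\,dy=d_k.
\end{equation}
Then $h_k\le CN\eta^2$. Since $N=O(\log\lambda)$, the function $\sigma_k\ge0$ is smooth on $[0,T]$ and is $O(\eta)$ with all its derivatives. Its support in $y$ does not move, and $\sigma_k=\sigma_k^0(y)+O(\eta h_k)$.

By item (2) of Assumption {\bf R}, the function equal to $0$ in $\Lambda_0$ and to $R_k(\sigma_k)$ in $\Lambda_k$ is a smooth planar solution of \eqref{eq:hyp}. Cut off its value at time $T$ outside a large fixed ball, and let $\bar u$ be the solution with this final value. By the classical theory, $\bar u$ exists on $[0,T]$, tends to $0$ in every $H^j$, and agrees with the planar solution on $[0,T]\times B(0,T+1)$. So item (1) of $(\mathcal D_s)$ holds.
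\medbreak
\paragraph{\bf Step 2: The phases} For a small $\kappa>0$, consider the tube
$$\mathcal K_\kappa=\bigl\{1\le t\le T,\ \bigl||x|-t\bigr|\le\kappa,\ |\omega-\omega_0|\le\kappa\bigr\}.$$
It lies in $\Lambda_0$ at $t=1$, and in $\{y>y_0+1\}$ at $t=T$. For a word $\iota\in\{+,-\}^N$, let $\tau_\iota(t,x,\xi)$ equal $|\xi|$ in $\Lambda_0$ and $\tau_k^{\iota_k}(\sigma_k,\xi)$ in $\Lambda_k$. For $\xi$ near $\omega_0$ this Hamiltonian is smooth, and differs from $|\xi|$ by $O(\eta)$ with all its derivatives. By the method of characteristics,
$$\pt\varphi_\iota+\tau_\iota(t,x,\nabla\varphi_\iota)=0,\qquad\varphi_\iota(1,x)=|x|-1$$
has a solution on $\mathcal K_{2\kappa}$, and $\varphi_\iota=|x|-t+O(\eta)$ with all derivatives, uniformly in $\iota$.

Subtract the equations for two words $\iota,\iota'$. At a point of $\mathcal K_\kappa$, the difference $\varphi_{\iota'}-\varphi_\iota$ is the time integral of $(\tau_\iota-\tau_{\iota'})(t,x,\nabla\varphi_{\iota'})$ along a curve with velocity $\omega+O(\eta)$, which starts at $t=1$ and stays in $\mathcal K_{2\kappa}$. Along it, $dy/dt=1+O(\kappa)$. Consequently $\varphi_\iota$ does not depend on $\iota_k$ until $y$ reaches the support of $\sigma_k$. By \eqref{eq:delay}, a layer $\Lambda_k$ with $\iota_k\ne\iota_k'$ contributes $\pm d_k(1+O(\kappa))$ if it is fully crossed, and at most $d_k(1+O(\kappa))$ in modulus otherwise. If the words first differ at the letter $j$, then in the layers $\Lambda_k$ with $k>j$,
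$$|\varphi_\iota-\varphi_{\iota'}|\ge\Bigl(1-C\kappa-(1+C\kappa)\frac\rho{1-\rho}\Bigr)d_j\ge C^{-1}\lambda^{-1+\epsilon},$$
provided that $\kappa$ is small. Thus, in $\mathcal K_\kappa\cap\Lambda_k$, the phases are indexed by $\iota\in\{+,-\}^k$, and
\begin{equation}\label{eq:overlap}
\hbox{each point belongs to at most two of the $2^k$ sets }\{|\varphi_\iota|\le1/\lambda\}.
\end{equation}
At a fixed time each of these sets has measure $O(1/\lambda)$.
\medbreak
\paragraph{\bf Step 3: The amplitudes} Decrease $\kappa$ so that $|r_0^\pm\cdot r_1^\pm|\le\theta$ at $(0,\xi)$ for $|\xi-\omega_0|\le3\kappa$. Take $e(\omega)=a_0(\omega)r_0^+(0,\omega)$, where $a_0$ is smooth, supported in $|\omega-\omega_0|<\kappa$, and normalized in $L^2$. Let $\pi_k^\pm(\sigma,\xi)=r_k^\pm(\sigma,\xi)\otimes r_k^\pm(0,\xi)$. Then $\pi_k^+(0,\xi)+\pi_k^-(0,\xi)$ is the orthogonal projector $\Pi(\xi)$ on $\ker(A(0,\xi)-|\xi|)$. For $\iota\in\{+,-\}^k$, set
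$$\mathcal P_\iota(\sigma,\xi)=\pi_k^{\iota_k}(\sigma,\xi)\,\pi_{k-1}^{\iota_{k-1}}(0,\xi)\cdots\pi_1^{\iota_1}(0,\xi),$$
with $\mathcal P_\iota=I$ if $k=0$. This product contains $k-1$ scalar factors bounded by $\theta$, so its derivatives of order $j$ are $O(N^j\theta^k)$. In $\mathcal K_\kappa\cap\Lambda_k$, define
$$a_\iota=|x|^{-\frac{d-1}2}\mathcal P_\iota(\sigma_k,\nabla\varphi_\iota)e(\omega)\andf a_\iota^0=|x|^{-\frac{d-1}2}\mathcal P_\iota(0,\omega)e(\omega).$$
Their difference is $O(\eta N^2\theta^k)$ in $C^1$.

We next check that $\Pi(\omega)A(0,\partial)a^0_\iota=0$. Put $\tau=|\xi|$, and let subscripts denote $\xi$-derivatives. Differentiating $(A(0,\xi)-\tau)\Pi=0$ once and twice gives
$$\Pi(A^\alpha-\tau_\alpha)\Pi=0\andf\Pi(A^\alpha-\tau_\alpha)\Pi_\beta+\Pi(A^\beta-\tau_\beta)\Pi_\alpha=\tau_{\alpha\beta}\Pi.$$
For $a=\Pi(\omega)a$ this yields $\Pi(\omega)A(0,\partial)a=\omega\cdot\nabla a+\frac{d-1}{2|x|}a$, which vanishes for $a=a_\iota^0$. Hence there is a unique $b_\iota$ with
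$$(A(0,\omega)-1)b_\iota=-A(0,\partial)a_\iota^0\andf\Pi(\omega)b_\iota=0.$$
Our approximate solution is
$$w^a\defn\sum_{\iota\in\{+,-\}^k}\Bigl(\lambda^{1/2}a_\iota\,\psi'(\lambda\varphi_\iota)+\lambda^{-1/2}b_\iota\,\psi(\lambda\varphi_\iota)\Bigr)\quad\hbox{in }\mathcal K_\kappa\cap\Lambda_k,$$
extended by $0$ outside the tube. Near the interface of $\Lambda_k$ and $\Lambda_{k+1}$ the background vanishes and $\varphi_{\iota\pm}=\varphi_\iota$. There $a_{\iota+}+a_{\iota-}=a_\iota$ and $b_{\iota+}+b_{\iota-}=b_\iota$, so $w^a$ is smooth.
\medbreak
\paragraph{\bf Step 4: Conclusion} Let $\mathcal L_\iota=\pt\varphi_\iota+A(\bar u,\nabla\varphi_\iota)$. By construction $\mathcal L_\iota a_\iota=0$, so
$$Lw^a=\sum_\iota\Bigl(\lambda^{1/2}(La_\iota+\mathcal L_\iota b_\iota)\psi'(\lambda\varphi_\iota)+\lambda^{-1/2}(Lb_\iota)\psi(\lambda\varphi_\iota)\Bigr).$$
Since $\mathcal L_\iota=A(0,\omega)-1+O(\eta)$, the definition of $b_\iota$ shows that each summand is $O(\lambda^{1/2}\eta N^2\theta^k)$. By \eqref{eq:overlap} and \eqref{eq:param},
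$$\|Lw^a(t)\|_{L^2}^2\le C\eta^2N^4\sum_{k\le N}(2\theta^2)^k\le C\eta N^5\to0.$$
As $w^a(1)-G_\lambda\to0$ in $L^2$, we get $w(T)-w^a(T)\to0$ in $L^2$. Finally, set
\begin{equation}\label{eq:h}
h\defn\lambda^{-1/2}A(0,\partial)\sum_{\iota\in\{+,-\}^N}a_\iota\psi(\lambda\varphi_\iota)\Big|_{t=T}.
\end{equation}
At $t=T$ we have $A(0,\nabla\varphi_\iota)a_\iota=|\nabla\varphi_\iota|a_\iota=(1+O(\eta))a_\iota$, so the same count gives $h-w^a(T)\to0$ in $L^2$. By \eqref{eq:overlap} and interpolation, $\|h\|_{C^s}\le C\lambda^{s+1/2}\theta^N$, which is $o(\lambda^{1+d/2})$ by \eqref{eq:param}. Thus $(\mathcal D_s)$ holds, and Proposition \ref{prop:crit} applies.\qed

\section{The two-dimensional compressible Euler equations}\label{s:euler}

In terms of the pressure $p$, the velocity $v$ and the entropy $\varsigma$, with $p=\rho^\gamma e^\varsigma$, the equations are
$$D_tp+\gamma p\Div v=0,\qquad\rho D_tv+\nabla p=0,\qquad D_t\varsigma=0,\qquad D_t\defn\pt+v\cdot\nabla.$$
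After a Galilean transformation and a choice of units, the reference state is $\rho=1$, $\gamma p=1$, $v=0$. For any function $n(x)>0$, the state $\rho=n^2$, $\gamma p=1$, $v=0$ is a stationary solution $\bar u$, and
$$L(p,v,\varsigma)=\bigl(\pt p+\Div v,\ \pt v+n^{-2}\nabla p,\ \pt\varsigma\bigr).$$
Sound waves are simple, so Assumption {\bf R} fails. We verify $(\mathcal D_s)$ by sending the pulse through finitely many screens of small diverging lenses.

Fix $1<s<2$, let $\epsilon=(2-s)/4$, and fix an integer $N$ with $N\epsilon(2-s)>4$. The width $\ell$ of the lenses tends to $0$, and
$$M\defn\ell^{-\epsilon},\qquad\lambda\defn\ell^{-4}M^N.$$
A parameter $\nu\in(0,1/10)$, independent of $\ell$, is chosen at the end. Constants denoted by $C_0$ do not depend on $\nu$, provided $\ell$ is small in terms of $\nu$. We use polar coordinates $(r,y)$, and take $e=a_0(y)(1,\omega,0)$ with $a_0\in C_c^\infty(-1,1)$ suitably normalized.
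\medbreak
\paragraph{\bf Step 1: The lenses} Let $r_k=k+2$, $t_k=r_k-1/4$ and $T=t_{N+1}$. Take $\beta\in C_c^\infty(0,1)$ with $\int\beta=1$, and $\Gamma\in C_c^\infty(-\frac12,\frac12)$ with $\Gamma(Y)=Y^2$ for $|Y|\le\frac12-\nu$. Set
$$n^2\defn1+M^3\ell^2\sum_{k=1}^N\sum_{|j|\le2/\ell}\beta\bigl(M^2(r-r_k)\bigr)\Gamma(y/\ell-j).$$
Since $M^2\le1/\ell$, we have $\|n^2-1\|_{C^s}\le CM^3\ell^{2-s}=C\ell^\epsilon$. So item (1) of $(\mathcal D_s)$ holds. We call \emph{cell $j$ of screen $k$} the arc $\{r=r_k,\ |y/\ell-j|\le1/2\}$.

With $q=\partial_yS$, the eikonal equation $|\nabla S|=n$ reads $\partial_rS=H\defn\sqrt{n^2-q^2/r^2}$. Its rays obey
$$\frac{dy}{dr}=\frac q{r^2H},\qquad\frac{dq}{dr}=\frac{\partial_y(n^2)}{2H},\qquad\frac{dS}{dr}=\frac{n^2}H\cdotp$$
Between the screens $q$ is constant. In a lens, with $X=M^2(r-r_k)$, $Y=y/\ell-j$ and $P=q/(M\ell)$,
$$\frac{dY}{dX}=\frac P{Mr^2H},\qquad\frac{dP}{dX}=\frac{\beta(X)\Gamma'(Y)}{2H}\cdotp$$
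For bounded $P$ we have $H\to1$ with all derivatives in these variables. Hence the passage through the lens converges in $C^\infty$ to the map
\begin{equation}\label{eq:kick}
(Y,P)\mapsto\bigl(Y,P+\Gamma'(Y)/2\bigr).
\end{equation}
In the variables $(y,q)$, this passage and its inverse have Lipschitz constant at most $CM$.
\medbreak
\paragraph{\bf Step 2: The fans} We define inductively a family of words $\bj=(j_1,\dots,j_k)$, $0\le k\le N$. Each has a fan of rays $F_\bj$, a phase $S_\bj$ and an amplitude $a_\bj$ with
\begin{equation}\label{eq:wkb}
|\nabla S_\bj|=n\andf2n^{-2}\nabla S_\bj\cdot\nabla a_\bj+a_\bj\Div(n^{-2}\nabla S_\bj)=0.
\end{equation}
For the empty word, $S=r$ and $a=r^{-1/2}a_0(y)$ in $1/2\le r\le r_1$. Fix a smooth $0\le\chi\le1$, supported in $|Y|<\frac12-3\nu$ and equal to $1$ for $|Y|\le\frac12-4\nu$. The \emph{children} of a word $\bj$ of length $k<N$ are the words $\bj j$ such that cell $j$ of screen $k+1$ meets the support of $a_\bj$. The fan $F_{\bj j}$ consists of the rays of $F_\bj$ that enter this cell with $|Y|\le\frac12-2\nu$, followed for $r_{k+1}-\frac12\le r\le r_{k+2}$. We label these rays by the entry value of $Y$. For $r\le r_{k+1}$ we set $S_{\bj j}=S_\bj$ and $a_{\bj j}=\chi(Y)a_\bj$, and we continue both along the rays by \eqref{eq:wkb}.

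To justify this we check the following by induction. For a word $\bj$ of length $k\ge1$, its last cell lies in the fan of its parent. On that cell, $P=P_\bj+o(1)$ in $C^\infty$ as a function of $Y$, for a constant $|P_\bj|\le k$, and $M^{(k-1)/2}a_\bj$ is bounded by $C_0$ and has bounded $Y$-derivatives.

This is clear for $k=1$. Assume it for $\bj$. By \eqref{eq:kick}, $q=M\ell(P_\bj+Y+o(1))$ after the lens. Let $D(r)=\max\bigl(0,(r_k+M^{-2})^{-1}-r^{-1}\bigr)$. Integrating the ray equation gives
\begin{equation}\label{eq:fan}
y=\ell\bigl(j_k+MD(r)P_\bj\bigr)+\ell\bigl(1+MD(r)\bigr)\bigl(Y+o(1)\bigr),\qquad r_k\le r\le r_{k+1}.
\end{equation}
The remainders tend to $0$ with all their derivatives in $Y$ and $r/\ell$, inside the lens and outside it. So the rays do not cross, and $S_\bj$ is smooth. The second equation of \eqref{eq:wkb} says that $a_\bj(rn^{-2}H\,\partial y/\partial Y)^{1/2}$ is constant along rays. For $r\ge r_k+\frac12$ we have $C_0^{-1}\le D\le1/12$. There the fan has angular width between $M\ell/C_0$ and $M\ell/2$, and
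\begin{equation}\label{eq:amp}
|a_\bj|\le C_0M^{-k/2}.
\end{equation}
At $r=r_{k+1}$ the support of $a_\bj$ is at distance at least $\nu M\ell/C_0\gg\ell$ from the edges of the fan, so the fan contains the cells of all children. The old label $Y$ is a function of $y/(M\ell)$ with bounded derivatives. Hence its derivatives with respect to the new label are $O(1/M)$. This closes the induction.

We record some consequences. A nonempty word has at most $M$ children, and $|j_{k+1}-j_k|\le NM$. There are at most $3\ell^{-1}M^{k-1}$ words of length $k\ge1$. Throughout $F_\bj$ we have $S_\bj=r+O(M^3\ell^2)$ and, by \eqref{eq:fan}, the crude bounds
\begin{equation}\label{eq:crude}
|\nabla^ia_\bj|\le C(M/\ell)^i\quad(i\le2)\andf|\nabla^2S_\bj|\le C/\ell.
\end{equation}
\paragraph{\bf Step 3: The fronts hardly overlap} For $\bj$ of length $k\ge1$, let
$$\Sigma_\bj\defn\{x\in F_\bj:\ |S_\bj(x)-t_{k+1}|\le1/\lambda\}.$$
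This set lies in $r\ge r_k+\frac12$ and has area at most $C_0M\ell/\lambda$. We claim that, summing over words of length $k$,
\begin{equation}\label{eq:pairs}
\lambda M^{-k}\sum_{\bj\ne\bj'}|\Sigma_\bj\cap\Sigma_{\bj'}|\le C\ell.
\end{equation}
Suppose that $\bj$ and $\bj'$ have the same last $m$ letters and that $j_{k-m}\neq j'_{k-m}$. Consider the rays of the two fans through a common point, with momenta $q$ and $q'$, and follow them backwards through $m$ lenses. At the exit of screen $k-m$ they come out of different lenses, so their angles differ by at least $2\nu\ell$. The Lipschitz bound of Step 1 gives
$$|q-q'|\ge C^{-1}\ell M^{-m}.$$
A level curve of $S_\bj$ has slope $dr/dy=-q/H=o(1)$, whereas rays have $dy/dr=o(1)$. It therefore crosses each edge of $F_{\bj'}$ at most once, and meets $F_{\bj'}$ along an arc. On that arc, with $H'=\sqrt{1-q'^2/r^2}$,
$$\Bigl|\frac{dS_{\bj'}}{dy}\Bigr|=H'\Bigl|\frac{q'}{H'}-\frac qH\Bigr|\ge\frac12|q-q'|.$$
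Using $(S_\bj,y)$ as coordinates, we get $|\Sigma_\bj\cap\Sigma_{\bj'}|\le C\lambda^{-2}\ell^{-1}M^m$. There are at most $C\ell^{-1}M^k$ choices of $\bj$, and then at most $C\ell^{-1}M^{k-m}$ choices of $\bj'$. So the left-hand side of \eqref{eq:pairs} is at most $C\ell^{-3}M^k/\lambda\le C\ell$.
\medbreak
\paragraph{\bf Step 4: Conclusion} Set
$$\phi_\bj=\lambda^{-1/2}a_\bj\psi\bigl(\lambda(S_\bj-t)\bigr),\qquad w_\bj=(-\pt\phi_\bj,\,n^{-2}\nabla\phi_\bj,\,0),$$
and let $\widetilde w_\bj=\lambda^{1/2}a_\bj\psi'(\lambda(S_\bj-t))\,(1,n^{-2}\nabla S_\bj,0)$ be the leading part of $w_\bj$. By \eqref{eq:wkb},
$$Lw_\bj=\lambda^{-1/2}\psi\bigl(\lambda(S_\bj-t)\bigr)\bigl(\Div(n^{-2}\nabla a_\bj),0,0\bigr).$$
We use the empty word on $[1,t_1]$, and the sum over the words of length $k$ on $[t_k,t_{k+1}]$. On each of these intervals, \eqref{eq:crude} gives
$$\sum_\bj\bigl(\|Lw_\bj\|_{L^2}+\|w_\bj-\widetilde w_\bj\|_{L^2}\bigr)\le C\ell^{-1}M^N\lambda^{-1}(M/\ell)^2=C\ell M^2\to0.$$
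At time $t_{k+1}$, with $k<N$, replacing $\bj$ by its children multiplies $\widetilde w_\bj$ by a function with values in $[0,1]$. On the support of $\widetilde w_\bj$, this function differs from $1$ only on rays that will pass within $4\nu\ell$ of the edge of a cell. For $k\ge1$, Formula \eqref{eq:fan} shows that these rays fill a part of $\Sigma_\bj$ of area at most $C_0\nu M\ell/\lambda$. By \eqref{eq:amp} and \eqref{eq:pairs}, the square of the $L^2$ norm of the jump is at most
$$C_0\,\ell^{-1}M^{k-1}\cdot\lambda M^{-k}\cdot\nu M\ell/\lambda+o(1)=C_0\nu+o(1).$$
The same bound is immediate for $k=0$. At time $1$, the wave of the empty word is $G_\lambda+o(1)$ in $L^2$. The energy estimate thus gives
$$\|w(T)-\widetilde w\|_{L^2}\le C_0\sqrt\nu+o(1),\qquad\widetilde w\defn\sum_{\bj\ {\rm of\ length}\ N}\widetilde w_\bj(T).$$
We now fix $\nu$ so that $C_0\sqrt\nu\le1/8$.

Let $h_0$ equal $\widetilde w$ at the points lying in exactly one $\Sigma_\bj$, and $0$ elsewhere. Then $\|h_0\|_{L^\infty}\le C\lambda^{1/2}M^{-N/2}=C\ell^{-2}$. By \eqref{eq:amp}, \eqref{eq:crude} and \eqref{eq:pairs}, $\|\widetilde w-h_0\|_{L^2}\to0$ and $\|\nabla\widetilde w\|_{L^2}\le C\lambda$. Let $h$ be the mollification of $h_0$ at scale $\ell/\lambda$. Then $\|h-\widetilde w\|_{L^2}\to0$, and
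$$\|h\|_{C^s}\le C\ell^{-2}(\lambda/\ell)^s\le C\ell^{-4}\lambda^s=o(\lambda^2),$$
because $\lambda^{2-s}\ge\ell^{-N\epsilon(2-s)}$. So $(\mathcal D_s)$ holds, and Proposition \ref{prop:crit} proves Theorem \ref{thm:phys}(ii).\qed

\section{Application to magnetohydrodynamics, elasticity and optics}\label{s:appli}

To complete the proof of Theorem \ref{thm:phys}, we check Assumption {\bf R} in the three remaining cases, and then the constraints. Orthogonality refers to the symmetrizer at the reference state. In each case it reduces, on the double eigenspace, to orthogonality of the polarization vectors. The two branches are labelled so that $g_i>0$.

\subsection{Magnetohydrodynamics}
Let $B_1\ne0$ be the constant longitudinal field, and $v_\perp=(v_2,v_3)$, $B=(B_2,B_3)$ the transverse velocity and field. With $D_t=\pt+v_1\partial_1$, the symmetrizable system is
\begin{gather*}
D_t\rho+\rho\,\partial_1v_1=0,\qquad\rho D_tv_1+\partial_1\bigl(p(\rho,\varsigma)+|B|^2/2\bigr)=0,\qquad D_t\varsigma=0,\\
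\rho D_tv_\perp=B_1\partial_1B,\qquad D_tB+B\,\partial_1v_1=B_1\partial_1v_\perp.
\end{gather*}
Let $c_A=|B_1|/\sqrt\rho$ and $c_s=\sqrt{p_\rho}>0$. At the reference state $v=0$, $B=0$, and we normalize $c_A=1\neq c_s$. The eigenvalues $\pm1$ are then double. We take $\omega_0=1$ and $c=-1$.

On $\{v_3=B_3=0\}$ the matrix of the system splits into a block for $(v_3,B_3)$, with eigenvalues $v_1\pm c_A$, and a block for the other unknowns. Near the reference state the latter has simple eigenvalues $v_1\pm c_*$, where $c_*$ is close to $1$ and
$$(c_*^2-c_A^2)(c_*^2-c_s^2)=c_*^2B_2^2/\rho.$$
Let $R_0$ be the integral curve of the eigenvector field of $v_1-c_*$. At the reference state this eigenvector has a nonzero $B_2$ component, so we may take $\sigma=B_2$. Along $R_0$, the eigenvalues $v_1+c_*$ and $v_1+c_A$ differ by $\sigma^2$ times a nonvanishing smooth function. Their polarizations at $\sigma=0$ are $e_2$ and $e_3$. Let $R_1$ be the image of $R_0$ under the rotation of angle $\pi/4$ about $e_1$. Assumption {\bf R} holds with $m=2$.

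\subsection{Elastodynamics}
Let $H$ be the displacement gradient and $v$ the velocity, so that $\pt H=\nabla v$ and $\pt v=\Div W'(H)$. With $E=\frac12(H+H^T+H^TH)$, a smooth isotropic stored energy has the expansion
$$W=\frac{\lambda_0}2({\rm tr}E)^2+\mu_0\,{\rm tr}E^2+\frac{\mathsf A}3{\rm tr}E^3+\mathsf B\,{\rm tr}E\,{\rm tr}E^2+\frac{\mathsf C}3({\rm tr}E)^3+O(|E|^4).$$
We assume that
\begin{equation}\label{eq:elastic}
\mu_0>0,\qquad\lambda_0+\mu_0>0,\qquad4\mu_0+\mathsf A\ne0,
\end{equation}
and normalize $\mu_0=1$. The last quantity is the classical coefficient of acoustoelastic birefringence. Adding the null Lagrangian $\frac12(({\rm tr}H)^2-{\rm tr}H^2)$ does not change the equation for gradients, and turns the quadratic part of $W$ into $\frac12|H|^2+\frac12(\lambda_0+1)({\rm tr}H)^2$. The system is then symmetrizable near $H=0$.

Define the acoustic tensor by $\mathcal Q(H,\xi)a\cdot a=W''(H)[a\otimes\xi,a\otimes\xi]$. The nonzero eigenvalues $\tau$ of the symbol have eigenvectors $(a\otimes\xi,-\tau a)$, where $\mathcal Qa=\tau^2a$. At $H=0$, the eigenvalue $|\xi|$ is double, with $a\perp\xi$. Up to terms containing the factor ${\rm tr}H$, the cubic part of $W$ is $(1+\frac{\mathsf A}4){\rm tr}(H^2H^T)+\frac{\mathsf A}{12}{\rm tr}H^3$. For $a\perp\xi$ the matrix $a\otimes\xi$ has zero square and zero trace, whence
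\begin{equation}\label{eq:acoustic}
\mathcal Q(H,\xi)a\cdot a=\bigl(|\xi|^2+l(H,\xi)\bigr)|a|^2+\frac{4+\mathsf A}2|\xi|^2\,a\cdot Ha+O(|H|^2),
\end{equation}
with a scalar $l$ that is linear in $H$.

If $H=g\otimes e_1$ with $g_3=0$, the symmetry $x_3\mapsto-x_3$ shows that $\mathcal Q(H,e_1)$ preserves the plane $(e_1,e_2)$. In that plane it has a simple eigenvalue near $1$, with an eigenvector near $e_2$. Integrating this eigenvector field gives a curve $R_0$ with $c=1$ and $H=\sigma e_2\otimes e_1+O(\sigma^2)$. Exchanging $e_2$ and $e_3$ gives $R_1$.

Take $\omega_0=(e_2-e_1)/\sqrt2$, and write $a\perp\omega_0$ as $a=\alpha(e_1+e_2)/\sqrt2+\beta e_3$. To first order in $\sigma$, the form $a\cdot Ha$ equals $\sigma\alpha^2/2$ along $R_0$ and $\sigma\alpha\beta/\sqrt2$ along $R_1$. Both forms have simple eigenvalues, and their axes are at $45^\circ$. In a smooth orthonormal basis of its spectral plane near $|\xi|^2$, the tensor $\mathcal Q$ along $R_i$ reads $|\xi|^2I+\sigma\mathcal N_i(\sigma,\xi)$, with $\mathcal N_i$ smooth. Here $\mathcal N_i(0,\xi)$ is the first order term of \eqref{eq:acoustic}. So $\mathcal N_i$ has simple eigenvalues near $(0,\omega_0)$, and Assumption {\bf R} holds with $m=1$.

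\subsection{Nonlinear optics}
The system is $\pt D={\rm curl}\,B$, $\pt B=-{\rm curl}\,E$, with the Kerr law $E=f(|D|^2)D$, where $f$ is smooth, $f(0)=1$ and $f'(0)\ne0$. Its energy is strictly convex near $0$. Near $D=0$ the positive eigenvalues of the symbol are given by
$$\tau^2=f|\xi|^2\andf\tau^2=f|\xi|^2+2f'\,|\xi\times D|^2,$$
and their $D$-polarizations are $\xi\times D$ and $\xi\times(\xi\times D)$. For a unit vector $p\perp e_1$, the curve
$$D=\sigma p,\qquad B=\Bigl(\int_0^\sigma c_*\Bigr)e_1\times p,\qquad c_*(\sigma)^2=\frac d{d\sigma}\bigl(\sigma f(\sigma^2)\bigr),$$
is a simple wave with speed $c_*(\sigma)$, and $c_*(0)=1$. Take $p=e_2$ for $R_0$, $p=(e_2+e_3)/\sqrt2$ for $R_1$, and $\omega_0=-e_1$. Assumption {\bf R} holds with $m=2$.

\subsection{The constraints}
In the last two cases, $H$ must be a gradient and $D$, $B$ must be divergence free. The function $h$ of \eqref{eq:h} has these properties because it lies in the range of $A(0,\partial)$. In the planar background of Subsection \ref{ss:R}, the field $H$ is the gradient, and $D$, $B$ are the curls, of functions of $x_1$ that are $O(\eta)$ with all derivatives. We apply the cut-off of Step 1 to these potentials. The reflections, dilations and sums used in Proposition \ref{prop:crit} preserve the constraints. This completes the proof of Theorem \ref{thm:phys}.\qed

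\appendix
\section{Besov spaces and two lemmas on hyperbolic systems}

With $(\Delta_j)_{j\ge-1}$ a Littlewood--Paley decomposition as in \cite[Chap.~2]{BCD}, the norm of $B^s_{p,q}$ is the $\ell^q$ norm of $(2^{js}\|\Delta_jf\|_{L^p})_j$. For functions supported in a fixed ball (see \cite[Section 3.3.1]{Triebel}),
\begin{equation}\label{eq:embed}
B^s_{p,q}\hookrightarrow B^{s'}_{p',q'}\quad\hbox{if }p'\le p\hbox{ and either }s'<s,\hbox{ or }s'=s\hbox{ and }q'\ge q.
\end{equation}
Let $0<s<l$ with $l$ an integer, and assume that $\|\nabla^ig_m\|_{L^\infty}\le c_m2^{m(i-s)}$ for $i=0,l$ and $m\ge0$. Bernstein's inequality gives $2^{js}\|\Delta_jg_m\|_{L^\infty}\le Cc_m\min(2^{(j-m)s},2^{(m-j)(l-s)})$. By Young's inequality,
\begin{equation}\label{eq:besov}
\Bigl\|\sum_mg_m\Bigr\|_{B^s_{\infty,q}}\le C\|(c_m)\|_{\ell^q}.
\end{equation}

\begin{lemma}\label{lem:glue}
For System \eqref{eq:hyp} there are $\Lambda,R>0$ with the following property. Let $u_{0,k}\in C_c^\infty(B(0,1))$, and let $u$ be a strong or a locally Lipschitz solution, on some time interval, with the datum $\sum_{k\ge1}u_{0,k}(2^kx-\Lambda e_1)$. Then for large $k$,
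$$u_k(t,X)\defn u\bigl(2^{-k}t,2^{-k}(X+\Lambda e_1)\bigr)1_{\{|X|<R\}}$$
is a solution of the same type on $[0,1]$, with the datum $u_{0,k}$.
\end{lemma}
\begin{proof}
On compact sets, $|\pt u+A(0,\partial)u|\le C|\nabla u||u|$. By the energy estimate in cones, the support of $u$ expands with speed at most $c^*=\max_{|\xi|=1}|A(0,\xi)|$. Take $R=c^*+2$ and $\Lambda=4R$. In the variable $X$, the $k$-th piece of the datum is supported in $|X|\le1$ and all the others in $|X|\ge2R-1$. Hence the rescaled solution vanishes near the sphere $|X|=R$ for $0\le t\le1$.
\end{proof}

The last lemma is a form of the translation representation of P.~Lax and R.~Phillips \cite{LP}.

\begin{lemma}\label{lem:radiation}
Let $\psi$ and $e$ be as in Section \ref{s:crit}. There is a solution $W\in C(\R;L^2)$ of $\pt W+A(0,\partial)W=0$ such that
$$\bigl\|W(t)-t^{-\frac{d-1}2}\psi'(|x|-t)e(\omega)\bigr\|_{L^2}\to0\quad\hbox{as }t\to+\infty.$$
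\end{lemma}
\begin{proof}
If $\widehat f\in C_c^\infty(\Rd\setminus\{0\})$, stationary phase on the sphere (a direct computation if $d=1$) shows that, uniformly for bounded $\varrho=|x|-t$,
$$t^{\frac{d-1}2}e^{-it|D|}f(x)\longrightarrow\mathcal Rf(\varrho,\omega)\defn c_d\int_0^\infty e^{i\varrho k}k^{\frac{d-1}2}\widehat f(k\omega)\,dk,\qquad|c_d|=(2\pi)^{-\frac{d+1}2}.$$
By Plancherel's theorem, $\mathcal R$ is an isometry from $L^2(\Rd)$ onto the functions of $L^2(\R\times\mathbb S^{d-1})$ with positive frequencies in $\varrho$. Since no mass is lost in the limit,
$$e^{-it|D|}f-|x|^{-\frac{d-1}2}\mathcal Rf(|x|-t,\omega)\to0\quad\hbox{in }L^2,$$
and this extends to all $f\in L^2$ by density. Choose $f$ so that $\mathcal Rf$ is the positive frequency part of $\psi'(\varrho)e(\omega)$. Then $\widehat f(\xi)$ is a multiple of $e(\xi/|\xi|)$, so $e^{-it|D|}f$ solves the system. Take $W=2\,{\rm Re}\,(e^{-it|D|}f)$.
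\end{proof}

\begin{thebibliography}{99}

\bibitem{Ado} J.-P. Adogbo. Global existence for viscous systems of conservation laws in $L^p$ framework. arXiv:2610.03011.

\bibitem{AD} J.-P. Adogbo and R.~Danchin. Local well-posedness in the critical regularity setting for hyperbolic systems with partial diffusion. arXiv:2409.04791.

\bibitem{AD2} J.-P. Adogbo and R.~Danchin. Global existence for multi-dimensional partially diffusive systems. arXiv:2501.01839.

\bibitem{ACY1} X.~An, H.~Chen and S.~Yin. Low regularity ill-posedness for elastic waves driven by shock formation. arXiv:2003.03195.

\bibitem{ACY2} X.~An, H.~Chen and S.~Yin. The Cauchy problems for the 2D compressible Euler equations and ideal MHD system are ill-posed in $H^{7/4}(\R^2)$. arXiv:2206.14003.

\bibitem{Anan} N.~Anantharaman. Entropy and the localization of eigenfunctions. {\em Ann. of Math.}, 168:435--475, 2008.

\bibitem{BCD} H.~Bahouri, J.-Y. Chemin and R.~Danchin. {\em Fourier Analysis and Nonlinear Partial Differential Equations}. Springer, 2011.

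\bibitem{BL} J.~Bourgain and D.~Li. Strong ill-posedness of the incompressible Euler equation in borderline Sobolev spaces. {\em Invent. Math.}, 201:97--157, 2015.

\bibitem{Brenner} P.~Brenner. The Cauchy problem for symmetric hyperbolic systems in $L_p$. {\em Math. Scand.}, 19:27--37, 1966.

\bibitem{HAC} S.~E. Harris, E.~O. Ammann and I.~C. Chang. Optical network synthesis using birefringent crystals. I. {\em J. Opt. Soc. Amer.}, 54:1267--1279, 1964.

\bibitem{HW} P.~Hartman and A.~Wintner. On hyperbolic partial differential equations. {\em Amer. J. Math.}, 74:834--864, 1952.

\bibitem{HR} A.~Hassell and J.~Rozendaal. $L^p$ and $\mathcal H^p_{FIO}$ regularity for wave equations with rough coefficients. arXiv:2010.13761.

\bibitem{HKM} T.~Hughes, T.~Kato and J.~Marsden. Well-posed quasi-linear second-order hyperbolic systems with applications to nonlinear elastodynamics and general relativity. {\em Arch. Rational Mech. Anal.}, 63:273--294, 1977.

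\bibitem{KR} I.~Kamotski and M.~Ruzhansky. Regularity properties, representation of solutions and spectral asymptotics of systems with multiplicities. arXiv:math/0402203.

\bibitem{Kato} T.~Kato. The Cauchy problem for quasi-linear symmetric hyperbolic systems. {\em Arch. Rational Mech. Anal.}, 58:181--205, 1975.

\bibitem{Kawa} S.~Kawashima. {\em Systems of a hyperbolic-parabolic composite type, with applications to the equations of magnetohydrodynamics}. PhD thesis, Kyoto University, 1983.

\bibitem{LP} P.~Lax and R.~Phillips. {\em Scattering Theory}. Academic Press, 1967.

\bibitem{Majda} A.~Majda. {\em Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}. Springer, 1984.

\bibitem{Rauch} J.~Rauch. BV estimates fail for most quasilinear hyperbolic systems in dimensions greater than one. {\em Comm. Math. Phys.}, 106:481--484, 1986.

\bibitem{Rudin} W.~Rudin. Some theorems on Fourier coefficients. {\em Proc. Amer. Math. Soc.}, 10:855--859, 1959.

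\bibitem{SSS} A.~Seeger, C.~Sogge and E.~Stein. Regularity properties of Fourier integral operators. {\em Ann. of Math.}, 134:231--251, 1991.

\bibitem{Serre} D.~Serre. Local existence for viscous system of conservation laws: $H^s$-data with $s>1+d/2$. {\em Contemp. Math.}, 526:339--358, 2010.

\bibitem{SmS} H.~Smith and C.~Sogge. On Strichartz and eigenfunction estimates for low regularity metrics. {\em Math. Res. Lett.}, 1:729--737, 1994.

\bibitem{ST} H.~Smith and D.~Tataru. Sharp local well-posedness results for the nonlinear wave equation. {\em Ann. of Math.}, 162:291--366, 2005.

\bibitem{Triebel} H.~Triebel. {\em Theory of Function Spaces}. Birkh\"auser, 1983.

\end{thebibliography}
\end{document}
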